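\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSLZ}{\mathrm{PSL}_2(\ZZ)}
\newcommand{\SLZ}{\mathrm{SL}_2(\ZZ)}

\title[Local square mean in the hyperbolic circle problem]{Local square mean in the hyperbolic circle problem: a short unconditional proof of the exponent $5/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma=\PSLZ$, and count the points of the orbit $\Gamma z$ in the hyperbolic disc of radius $R$ centred at $z$. Bir\'o bounded the local $L^2$-norm in $z$ of the error term by $e^{(9/14+\epsilon)R}$. He later lowered the exponent by an unspecified amount, assuming a conjecture on sums of Sali\'e sums. We prove the bound $e^{(5/8+\epsilon)R}$ with no hypothesis. Besides the standard spectral estimate for a smoothed count, the proof rests on Cauchy's inequality, one integration by parts and the divisor bound.
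\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result.}
Write $z=x+iy$ for a point of the upper half plane $\HH$, and put
\[
u(z,w)=\frac{|z-w|^2}{4\operatorname{Im}z\operatorname{Im}w},\qquad d\mu_z=\frac{dx\,dy}{y^2}.
\]
For $\Gamma=\PSLZ$ and $X>2$ let
\[
N(z,X):=\left|\{\gamma\in\Gamma:\ 4u(\gamma z,z)+2\le X\}\right|.
\]
This counts the translates $\gamma z$ within hyperbolic distance $\cosh^{-1}(X/2)$ of $z$. Selberg showed that $N(z,X)=3X+O_z(X^{2/3})$, see \cite[Theorem 12.1]{I}. In the square mean over $z$, the following is known.

\begin{theorem}[Bir\'o]\label{thm:old}
Let $\Omega$ be a compact subset of the standard fundamental domain of $\Gamma$. The estimate
\begin{equation}\label{eq:main}
\left(\int_\Omega\left(N(z,X)-3X\right)^2d\mu_z\right)^{1/2}=O_{\Omega,\theta}\left(X^\theta\right)
\end{equation}
holds for every $\theta>9/14$ \cite{B2}. If the twisted Linnik--Selberg conjecture for Sali\'e sums \cite[Conjecture 1]{B3} is true, then it holds for some $\theta<9/14$ \cite[Theorem 1.2]{B3}.
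\end{theorem}

We give a short proof of the second assertion which does not need the conjecture and yields an explicit exponent.

\begin{theorem}\label{thm:new}
For every compact $\Omega\subseteq\HH$, the estimate \eqref{eq:main} holds for every $\theta>5/8$. In particular, it holds for some $\theta<9/14$.
\end{theorem}

\begin{remark}
The proof in \cite{B3} builds on the estimates of \cite{B2} and on the formula of \cite{B4} for class numbers of pairs of quadratic forms. We use no result of these papers, and neither class numbers nor Sali\'e sums occur below. The only automorphic input is the textbook material recalled in Subsection \ref{sec:smooth}.
\end{remark}

\begin{remark}
For the smooth local average of the error term itself, rather than of its square, Petridis and Risager \cite{PR} obtained the exponent $7/12$, and Bir\'o \cite{B1} obtained $5/8$ for every finite volume Fuchsian group. Chatzakos and Dimakis \cite{CD} reached the exponent $1/2$ for almost all pairs of points, when the centre of the disc is independent of the orbit. As they point out, their method gives no information when the two points coincide.
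\end{remark}

\subsection{Outline of the proof.}
As in \cite{B2}, we compare $N(z,X)$ with its average over an interval of length about $Y$ around $X$. Spectral theory evaluates the average with an error of about $XY^{-1/2}$. The difference is a sum of functions $f_\gamma(z)$ indexed by matrices. Each $f_\gamma$ is supported near an arc of a circle and changes sign across that arc. Hence the inner product of two of them is small unless the arcs are nearly tangent.

In \cite{B2} and \cite{B3} the square of the whole sum is expanded. The nearly tangent pairs then contribute a term $Y^{5/2}X^{-1/2}$, and the conjecture is used in \cite{B3} to find cancellation among them. We instead apply Cauchy's inequality to the sum over the lower left entry $c$ \emph{before} expanding the square. After a harmless subdivision, two arcs with the same $c$ can be nearly tangent only if they nearly coincide (Lemma \ref{lem:inner}). Such close pairs are rare, because $c$ must divide a nonzero integer determined by three other parameters (Lemma \ref{lem:count}). Up to a factor $X^\epsilon$, the square integral of the difference is then at most $X^{1/2}Y+Y^3/X$, and we take $Y=X^{3/4}$.

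Identity \eqref{eq:u} below and the use of sign changes to gain in the inner products also appear in \cite{B2}. Estimating an $L^2$-norm through the pairwise intersections of thin sets is the method of C\'ordoba \cite{C}. Lemma \ref{lem:count} is an elementary substitute for Linnik's basic lemma on close pairs of quadratic forms, for which see \cite{ELMV}. That lemma and the variance estimates for closed geodesics in \cite{HR} suggested that one can afford to sum over one parameter without cancellation.

\section{Reduction to the estimation of a square integral}

From now on $X$ is large and
\[
Y:=X^{3/4},\qquad Z:=X^{1/2}.
\]
Fix a smooth function $\chi\ge0$ on $\HH$ with compact support $K$ such that $\chi=1$ on $\Omega$. Implied constants may depend on $\chi$ and on $\epsilon>0$, which is arbitrarily small and may change from line to line.

\subsection{The smoothed count.}\label{sec:smooth}
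Fix a smooth even function $\eta\ge0$ supported in $[-1,1]$ with $\int\eta=1$, and let
\[
N^*(z,X):=\int_{-1}^1\eta(\tau)N(z,X+\tau Y)\,d\tau .
\]

We recall the pre-trace formula \cite[(1.62) and Theorem 7.4]{I}. For a smooth compactly supported function $k$ on $[0,\infty)$ put
\[
g(\rho):=2\int_{\sinh^2(\rho/2)}^\infty\frac{k(u)\,du}{\sqrt{u-\sinh^2(\rho/2)}},\qquad
h(r):=\int_{-\infty}^\infty g(\rho)e^{ir\rho}\,d\rho .
\]
Since $\Gamma$ has covolume $\pi/3$ and no eigenvalue in $(0,1/4)$, the formula reads
\begin{equation}\label{eq:pretrace}
\sum_{\gamma\in\Gamma}k(u(\gamma z,z))=12\int_0^\infty k(u)\,du+\int_0^\infty h(r)\,d\nu_z(r).
\end{equation}
Here $\nu_z$ is the positive measure formed from the squared moduli at $z$ of the Maass cusp forms and the Eisenstein series. By \cite[Proposition 7.2]{I},
\begin{equation}\label{eq:weyl}
\nu_z([0,R])\ll R^2\qquad(R\ge1,\ z\in K).
\end{equation}
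The next lemma is a standard consequence.

\begin{lemma}\label{lem:spectral}
For $z\in K$ we have $N^*(z,X)=3X+O\left(XY^{-1/2}\log X\right)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pretrace} with $k(u)=\int_{(4u+2-X)/Y}^\infty\eta(\tau)\,d\tau$. The left-hand side is $N^*(z,X)$. As $\eta$ is even, the first term on the right is $3(X-2)$. We also have $g(\rho)=2Y^{1/2}g_0(s)$, where
\[
s=\frac{X-2\cosh\rho}{Y},\qquad g_0(s):=\int_{\tau>-s}\eta(\tau)\sqrt{s+\tau}\,d\tau .
\]
The function $g_0$ is smooth and vanishes for $s\le-1$, and $g_0^{(l)}(s)\ll_l(2+s)^{1/2-l}$ for $s\ge-1$. In particular $h(r)\ll\int|g|\ll X^{1/2}\log X$ for real $r$.

Let $T:=X/Y$. On the support of $g$ we have $-1\le s\le T$, and all derivatives of $s$ are $\ll Y^{-1}\cosh\rho\ll T$. So for $n=2,3$ the chain rule gives
\[
g^{(n)}(\rho)\ll Y^{1/2}\,\frac{\cosh\rho}{Y}\sum_{l=1}^nT^{l-1}(2+s)^{1/2-l}.
\]
This is $O(1)$ for $|\rho|\le1$, where $s\asymp T$. For $|\rho|\ge1$ we integrate in the variable $s$, using $Y^{-1}\cosh\rho\ll|ds/d\rho|$. We obtain $\int|g^{(n)}|\ll Y^{1/2}T^{n-1}$, whence
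\[
h(r)\ll Y^{1/2}Tr^{-2}\min(1,T/r)\qquad(r\ge1).
\]
By \eqref{eq:weyl} and a dyadic subdivision, the last term of \eqref{eq:pretrace} is $\ll Y^{1/2}T\log X=XY^{-1/2}\log X$.
\end{proof}

\subsection{The difference as a sum over matrices.}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLZ$ put $t:=a+d$ and $B:=d-a$, so that $t^2-4=B^2+4bc$. Define
\[
q=q(z):=\frac{c|z|^2+Bx-b}{y},\qquad v=v(z):=y\nabla q=(2cx+B,\ 2cy-q),
\]
where $\nabla$ is the Euclidean gradient. We have
\[
4u(\gamma z,z)=y^{-2}\left|cz^2+Bz-b\right|^2,\qquad y^{-1}(cz^2+Bz-b)=(q-2cy)+i(2cx+B).
\]
Expanding the squares, we find that
\begin{equation}\label{eq:u}
4u(\gamma z,z)=|v|^2=q^2+t^2-4 .
\end{equation}
Now let
\[
P=P(z):=\frac{q^2+t^2-2-X}{Y},\qquad \psi(s):=\mathbf 1_{s\le0}-\int_s^\infty\eta(\tau)\,d\tau .
\]
The function $\psi$ is supported in $[-1,1]$ and bounded by $1$, and $\psi(-s)=-\psi(s)$ for $s\ne0$. By \eqref{eq:u},
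\begin{equation}\label{eq:diff}
N(z,X)-N^*(z,X)=\sum_{\gamma\in\Gamma}\psi(P(z)).
\end{equation}

If $|P|\le1$ at a point of $K$, then $t,q,|v|\ll Z$ there, and hence $c,B,b\ll Z$. So for $z\in K$ we may restrict \eqref{eq:diff} to the set $\mathcal M$ of matrices whose entries are at most $C_0Z$ in absolute value, with a suitable constant $C_0$. For every integer $t$,
\begin{equation}\label{eq:trace}
\left|\{\gamma\in\mathcal M:\ a+d=t\}\right|\ll X^\epsilon Z .
\end{equation}
Indeed, for each of the $O(Z)$ values of $a$, the equation $bc=ad-1$ has $O(X^\epsilon)$ solutions, unless $a=d=\pm1$, when it has $O(Z)$.

By \eqref{eq:trace}, the terms with $|t|\le2$ contribute $O(X^\epsilon Z)$ to \eqref{eq:diff}. Each remaining element of $\Gamma$ is represented by one matrix with $t\ge3$, and this matrix has $c\ne0$. Passing to the inverse preserves $t$ and changes the sign of $q$. Thus for almost all $z\in K$,
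\begin{equation}\label{eq:f}
N(z,X)-N^*(z,X)=2\sum_{\gamma\in\mathcal M,\ t\ge3}f_\gamma(z)+O(X^\epsilon Z),
\end{equation}
where $f_\gamma:=\psi(P)\mathbf 1_{q>0}$.

We subdivide this sum according to the sizes of $X+2-t^2$ and $B$. Let $S\le Z$ run over the numbers $2^l\sqrt Y$ with integers $l\ge0$. Let $\mathcal T_S$ be the set of integers $t\ge3$ satisfying
\[
\begin{cases}
-Y\le X+2-t^2<4Y&\text{if }S=\sqrt Y,\\
\ S^2\le X+2-t^2<4S^2&\text{if }S\ge2\sqrt Y.
\end{cases}
\]
Every $\gamma$ with $f_\gamma\not\equiv0$ in \eqref{eq:f} has its trace in exactly one of these sets. By a \emph{class} we mean a set
\[
\mathcal C=\{\gamma\in\mathcal M:\ t\in\mathcal T_S,\ mZ\le B<(m+1)Z\}
\]
with $m\in\ZZ$. There are $O(\log X)$ nonempty classes. We will prove that each of them satisfies
\begin{equation}\label{eq:goal}
\int_\HH\chi\Big(\sum_{\gamma\in\mathcal C}f_\gamma\Big)^2d\mu_z\ll X^\epsilon\left(ZY+\frac{Y^3}{X}\right).
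\end{equation}
Since
\[
ZY=Y^3/X=X^2/Y=X^{5/4},
\]
Theorem \ref{thm:new} follows from Lemma \ref{lem:spectral}, \eqref{eq:f}, \eqref{eq:goal} and the triangle inequality.

\section{Proof of the estimate for the square integral}

\subsection{Some notation.}
Fix a class $\mathcal C$ with parameter $S$, and put $H:=Y/S$. Then
\begin{equation}\label{eq:H}
Z^{1/2}=Y/Z\le H\le S .
\end{equation}
Quantities attached to a second matrix $\gamma'$ carry a prime. For $\gamma,\gamma'\in\mathcal C$ we write
\[
L=L(\gamma,\gamma'):=H+|B-B'|+\frac{|t^2-t'^2|}{S}.
\]
Note that $|t^2-t'^2|\le5S^2$, so $H\le L\ll Z$.

\subsection{The inner product of two terms.}

\begin{lemma}\label{lem:inner}
If $\gamma,\gamma'\in\mathcal C$ and $c=c'$, then
\[
\int_\HH\chi f_\gamma f_{\gamma'}\,d\mu_z\ll\frac{H^3}{ZL\min(L,S)} .
\]
\end{lemma}

\begin{proof}
The integrand is bounded and vanishes outside the compact set
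\[
E:=\{z\in K:\ |P|\le1,\ |P'|\le1,\ q\ge0,\ q'\ge0\}.
\]
All pointwise estimates below are made on $E$. By \eqref{eq:u} and \eqref{eq:H}, both $|v|$ and $|v'|$ equal $Z+O(Y/Z)=Z+O(H)$.

We have $|q^2-(X+2-t^2)|\le Y$, and likewise for $q'$. If $S=\sqrt Y$, this gives $q,q'\ll S=H$. If $S\ge2\sqrt Y$, it gives $q,q'\asymp S$. In either case each of $q,q'$ stays in an interval of length $O(H)$, and
\[
H+|q-q'|\asymp H+|t^2-t'^2|/S .
\]
The assumption $c=c'$ now yields
\begin{equation}\label{eq:vv}
v-v'=(B-B',\ q'-q),\qquad H+|v-v'|\asymp L .
\end{equation}

\emph{Close arcs.} Let $C_1$ be a large constant, and suppose that $L\le C_1H$. The asserted bound is then $\asymp H/Z$. The level curves of $q$ are arcs of circles, so each has length $O(1)$ inside $K$. Since $|\nabla q|\asymp Z$, the coarea formula gives $\mu(E)\ll H/Z$, as required.

\emph{Transversal arcs.} From now on let $L>C_1H$, and put $J:=\det(v,v')$. Heron's formula says that
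\[
4J^2=\left(|v-v'|^2-(|v|-|v'|)^2\right)\left((|v|+|v'|)^2-|v-v'|^2\right).
\]
If $C_1$ is large enough, the first factor is $\asymp L^2$ by \eqref{eq:vv}. We have $|B-B'|\le Z$ and $0\le q,q'\le\sqrt{X+Y}$, so $|v-v'|^2\le2X+Y$, and the second factor is $\asymp X$. Hence
\begin{equation}\label{eq:J}
|J|\asymp ZL .
\end{equation}
The map $z\mapsto(q,q')$ has Jacobian $J/y^2$. It takes each value at most twice on $E$, because two circles that cross transversally have only two common points. The image of $E$ has area $O(H^2)$. Therefore
\begin{equation}\label{eq:area}
\mu(E)\ll\frac{H^2}{ZL}.
\end{equation}
If $S=\sqrt Y$, then $\min(L,S)=H$, and \eqref{eq:area} proves the lemma.

\emph{Integration by parts.} It remains to treat $S\ge2\sqrt Y$, where $q,q'\asymp S$. We will use only that $\psi$ is odd, bounded by $1$ and supported in $[-1,1]$. By dominated convergence we may therefore assume that $\psi$ is smooth. Its primitive $\Psi(s):=\int_{-1}^s\psi$ is also bounded by $1$ and supported in $[-1,1]$.

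The vector field $V:=q'_y\,\partial_x-q'_x\,\partial_y$ has divergence zero, and
\[
Vq'=VP'=0,\qquad Vq=\frac J{y^2},\qquad VP=\frac{2qJ}{Yy^2}.
\]
Let $G:=\frac{\chi}{qJ}\Psi(P)\psi(P')$ on $E$, and $G:=0$ elsewhere. Since $q$, $q'$ and $J$ do not vanish on $E$, the function $G$ is smooth and compactly supported. So $\int VG\,dx\,dy=0$, which means that
\begin{equation}\label{eq:parts}
\int_\HH\chi f_\gamma f_{\gamma'}\,d\mu_z=-\frac Y2\int_E\Psi(P)\psi(P')\,V\!\left(\frac{\chi}{qJ}\right)dx\,dy .
\end{equation}
The first derivatives of $v$ are $O(Z)$. Those of $v-v'$ are $O(L)$, by \eqref{eq:vv} and $\nabla(q-q')=(v-v')/y$. Writing $J=\det(v,v'-v)$, we see that $\nabla J\ll ZL$. The coefficients of $V$ are $O(Z)$, so $V(\chi/J)\ll1/L$ by \eqref{eq:J}. Consequently
\[
V\!\left(\frac{\chi}{qJ}\right)=\frac{V(\chi/J)}{q}-\frac{\chi}{q^2y^2}\ll\frac1{SL}+\frac1{S^2}\ll\frac{1}{S\min(L,S)} .
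\]
Inserting this and \eqref{eq:area} into \eqref{eq:parts} completes the proof, since $Y/S=H$.
\end{proof}

\subsection{Counting close pairs.}

\begin{lemma}\label{lem:count}
Let $t,t'\ge3$ and $Z^{1/2}\le U\ll Z$. Then
\[
\sum_{\gamma,\gamma'}|c|\ll X^\epsilon ZU,
\]
where the sum is over distinct $\gamma,\gamma'\in\mathcal M$ with traces $t,t'$ such that $c=c'$ and $|B-B'|\le U$.
\end{lemma}

\begin{proof}
Put $D:=t^2-4$, $D':=t'^2-4$ and $j:=B'-B$. Since $c\ne0$, the pair $\gamma,\gamma'$ is determined by $j$, $c$ and $B$. From $B^2\equiv D$ and $(B+j)^2\equiv D'$ modulo $c$ we get
\begin{equation}\label{eq:cong}
B^2\equiv D,\qquad 2jB\equiv D'-D-j^2\pmod c .
\end{equation}
Hence $c$ divides
\[
\Delta_j:=(D'-D-j^2)^2-4j^2D .
\]
If $j\ne0$, then $\Delta_j\ne0$ because $D$ is not a square. If $j=0$, then $\gamma\ne\gamma'$ forces $D\ne D'$, and again $\Delta_j\ne0$. As $\Delta_j\ll X^2$, there are $O(X^\epsilon)$ values of $c$ for each $j$.

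Fix $j$ and $c$, and let $p^\alpha$ be a prime power exactly dividing $c$. Modulo $p^\alpha$, the first congruence in \eqref{eq:cong} has at most $4\gcd(D,p^\alpha)^{1/2}$ solutions. This is clear if $p^\alpha\mid D$; otherwise, divide by the power of $p$ in $D$ and use that a unit has at most four square roots modulo a prime power. The second congruence has at most $2\gcd(j,p^\alpha)$ solutions. Thus the number of solutions $B$ of \eqref{eq:cong} modulo $c$ is
\[
\ll X^\epsilon\gcd(j,D)\quad\text{if }j\ne0,\qquad\ll X^\epsilon|c|^{1/2}\quad\text{if }j=0 .
\]
Each residue class contains $O(Z/|c|)$ admissible values of $B$. The sum in the lemma is therefore
\[
\ll X^\epsilon Z\Big(Z^{1/2}+\sum_{1\le j\le U}\gcd(j,D)\Big)\ll X^\epsilon Z\Big(U+\sum_{\delta\mid D}\delta\cdot\frac U\delta\Big)\ll X^\epsilon ZU.\qedhere
\]
\end{proof}

\subsection{The final result.}
We now prove \eqref{eq:goal}. First,
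\begin{equation}\label{eq:T}
\sum_{t\in\mathcal T_S}\frac1t\ll\frac{S^2}{X}\log X .
\end{equation}
This is trivial for $S\ge Z/4$. For $S<Z/4$, the set $\mathcal T_S$ consists of $\ll1+S^2/Z\ll S^2/Z$ integers, all of size $\asymp Z$. In particular \eqref{eq:T} gives $|\mathcal T_S|\ll S^2Z^{-1}\log X$ for every $S$.

Group the matrices of $\mathcal C$ according to $c$. Cauchy's inequality, with $\sum_{0<|c|\le C_0Z}1/|c|\ll\log X$, and Lemma \ref{lem:inner} show that
\begin{equation}\label{eq:cauchy}
\int_\HH\chi\Big(\sum_{\gamma\in\mathcal C}f_\gamma\Big)^2d\mu_z\ll\log X\sum_{\substack{\gamma,\gamma'\in\mathcal C\\c=c'}}\frac{|c|\,H^3}{ZL\min(L,S)} .
\end{equation}

If $\gamma=\gamma'$, then $L=H$ and the summand is $O(H)$. By \eqref{eq:trace}, these terms contribute
\[
\ll X^\epsilon Z|\mathcal T_S|H\ll X^\epsilon S^2H=X^\epsilon SY\le X^\epsilon ZY .
\]

Divide the pairs $\gamma\ne\gamma'$ into $O(\log X)$ ranges $U\le L<2U$ with $H\le U\ll Z$. In such a range,
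\[
|B-B'|\le2U,\qquad|t^2-t'^2|\ll S\min(U,S).
\]
Since $S\min(U,S)\ge Y\gg t$, there are $O(S\min(U,S)/t)$ values of $t'$ for each $t$. By \eqref{eq:T}, the number of pairs $t,t'$ is $\ll X^{\epsilon-1}S^3\min(U,S)$. We apply Lemma \ref{lem:count} to each of them, as we may by \eqref{eq:H}. The range then contributes
\[
\ll X^\epsilon\cdot\frac{S^3\min(U,S)}{X}\cdot ZU\cdot\frac{H^3}{ZU\min(U,S)}=X^\epsilon\,\frac{Y^3}{X}
\]
to \eqref{eq:cauchy}. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:new}.\qed

\end{document}
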